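\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}\def\cW{\mathcal{W}}
\allowdisplaybreaks

\begin{document}

\title{\bfseries Large components throughout the subcritical phase\\ of the Norros-Reittu model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

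\begin{abstract}
We consider the Norros-Reittu random graph with i.i.d.\ weights of finite variance and allow its distance to the critical point to tend to zero. We show that the large components, viewed as weighted graphs and without any rescaling, are close in total variation to an explicit Poisson process of trees. For weights with a regularly varying tail of exponent $\beta>2$ we deduce the limiting distribution of the largest components everywhere below the critical window. The Fr\'echet limit found by Lienau and Schulte at a fixed distance from criticality holds up to the critical window if $\beta<3$. If $\beta\geq3$, it breaks down at an earlier threshold, which we determine. Beyond the threshold the limit is a Gumbel distribution, and at the threshold it is a Fr\'echet distribution censored from below. The results carry over to the Chung-Lu model and the generalised random graph.
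\end{abstract}

\section{Introduction and main results}

In many large networks the degrees range over several orders of magnitude, and a few hubs have a strong influence on the whole graph. The Norros-Reittu model \cite{NR} is a standard random graph for this situation. Every vertex receives a random weight which determines its expected degree, and the edges are independent given the weights. Lienau and Schulte \cite{LS} studied its components for regularly varying weights at a fixed distance below the critical point. They counted the vertices of a given type in each component and proved that the rescaled counts converge to a Poisson process. In particular, the size of the largest component has a Fr\'echet limit. The reason is that each large component grows around a single hub.

In this paper we strengthen their theorem in three directions. We approximate the large components themselves in total variation, we do so without a regular variation assumption, and we allow the graph to approach criticality. For regularly varying weights this gives the exact range in which the Fr\'echet limit holds, together with the limits that replace it in the rest of the subcritical phase. The present section contains the model, the results and a comparison with earlier work. The proofs are given in Section \ref{sec:2}.

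Let $\cW=(W_i)_{i\in\N}$ be independent copies of a positive random variable $W$ with
\[
\mu\coloneqq\E[W]=\E[W^2]<\infty .
\]
Let $\eps_n\in(0,1)$ with $\sup_n\eps_n<1$, and put $\theta_n=1-\eps_n$. The multigraph $G_n$ has vertex set $[n]=\{1,\dots,n\}$. Given $\cW$, the numbers of edges between distinct vertices $x,y$ are independent and Poisson distributed with parameters
\[
p_{xy}=\theta_n\frac{W_xW_y}{L_n},\qquad\text{where}\quad L_n=\sum_{i=1}^nW_i.
\]
Loops have no effect on the components and are omitted. The condition $\E[W]=\E[W^2]$ is only a normalisation, which places the critical point at $\theta=1$, see \cite{BJR}. The model of \cite{LS}, with weights $\widetilde W$ such that $\nu=\E[\widetilde W^2]/\E[\widetilde W]<1$, is the case $W=\widetilde W/\nu$ and $\theta_n=\nu$.

Our first result requires only the following subcriticality assumption:
\[
\mathrm{(S)}\qquad g(\sqrt{n\eps_n})=o(\eps_n),\qquad\text{where}\quad g(x)=\E[W^2\min(1,W/x)].
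\]
By dominated convergence, (S) always holds if $\eps_n$ is constant. If $\E[W^3]<\infty$, it is equivalent to $n\eps_n^3\to\infty$.

We regard components as finite graphs with vertex weights, up to weight-preserving isomorphism. For such a graph $H$ let $|H|$ be the number of vertices and $M(H)$ the largest weight. A measurable set of weighted graphs is called \emph{weight-determined} if membership depends only on the multiset of weights. Examples are $\{H\colon|H|\geq k\}$ and $\{H\colon M(H)>h\}$.

Let $V$ have the size-biased distribution $\p(V\in dx)=x\,\p(W\in dx)/\mu$, so that $\E[V]=1$. Let $\cT_n$ be the branching process tree in which a vertex of weight $x$ has a Poisson$(\theta_nx)$ number of children, the root has weight $W$, and all other vertices have independent weights distributed as $V$. We write $\cT_n^*$ for the same tree with root weight $V$. Forgetting the root, we define a measure on weighted trees by
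\[
\Lambda_n(\cA)=n\,\E\big[\one\{\cT_n\in\cA\}/|\cT_n|\big].
\]
Sums over $\cC$ always run over the components of $G_n$, and $\delta_x$ is the Dirac measure at $x$.

\begin{theorem}\label{thm:TV}
Assume {\rm(S)} and let $\cA_n$ be weight-determined sets with $\sup_n\Lambda_n(\cA_n)<\infty$. Let $\Pi_n$ be a Poisson process whose intensity measure is the restriction of $\Lambda_n$ to $\cA_n$. Then
\[
d_{\rm TV}\Big(\sum_{\cC}\one\{\cC\in\cA_n\}\,\delta_{\cC},\ \Pi_n\Big)\longrightarrow0\quad\text{as}\quad n\to\infty.
\]
\end{theorem}

Thus every statistic of the large components can be read off from independent branching process trees. Near criticality these components may have many more than $\sqrt n$ vertices, so the usual coupling of an exploration with a branching process fails. We instead compute the factorial moment measures of the tree components. Several factors in this computation are far from one, but they cancel when the expectation over the weights is taken. Let $\cC_{\max}$ denote a largest component.

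\begin{corollary}\label{cor:TV}
Under {\rm(S)},
\[
\sup_{k\geq2}\big|\p(|\cC_{\max}|<k)-e^{-\lambda_n(k)}\big|\longrightarrow0,\qquad\text{where}\quad
\lambda_n(k)=\sum_{j\geq k}\frac{n\mu\theta_n}{j(j-1)}\,\p(D_1+\dots+D_j=j-2)
\]
and $D_1,D_2,\dots$ are independent with the mixed Poisson distribution $\mathrm{Poisson}(\theta_nV)$.
\end{corollary}

We turn to scale-free weights. Let $q(n)$ be the $(1-1/n)$-quantile of $W$ and define
\[
\sigma_n^2=\E[V^2\one\{V\leq q(n)\}],\qquad N_n=\frac{n\eps_n^3}{\sigma_n^4}.
\]
Our assumption is as follows.
\[
\mathrm{(W)}\qquad t\mapsto\p(W>t)\text{ is regularly varying with index }-\beta<-2,\text{ and }N_n\to\infty .
\]
We will see that (W) implies (S). The condition $N_n\to\infty$ means $\eps_n\gg n^{-1/3}$ if $\beta>3$ and $\eps_n\gg q(n)^2/n$ if $\beta<3$. These are the widths of the critical windows in \cite{BHL10,BHL12}, so (W) covers the whole subcritical phase.

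There are two ways of producing a large component. A hub yields one whose size is of order $q(n)/\eps_n$. An unusually long survival among vertices of moderate weight yields one of size about $b_n$, where
\[
b_n=\frac{2\sigma_n^2}{\eps_n^2}\log N_n .\qquad\text{The ratio}\qquad\rho_n=\frac{b_n}{q(n)/\eps_n}
\]
decides which of the two wins. We have $\rho_n\to0$ if $\eps_n$ is constant, and also whenever $\beta<3$. For $\beta\geq3$ every limit in $[0,\infty]$ occurs. If $\beta>3$ and $\eps_nq(n)/\log n\to\gamma\in[0,\infty]$, then
\begin{equation}\label{eq:rho}
\rho_n\longrightarrow\frac{2}{\gamma}\Big(1-\frac3\beta\Big)\frac{\E[W^3]}{\E[W]}.
\end{equation}

As in \cite{LS}, we may count only certain vertices in each component. We denote the count by $S_n(\cC)$ and require the following.

\medskip\noindent(A)\quad We have $0\leq S_n(\cC)\leq|\cC|$. There are measurable functions $f_n$ on rooted weighted trees with $0\leq f_n(T)\leq|T|$ such that, if $\cC$ is a tree with a unique heaviest vertex $v$, then $S_n(\cC)$ differs by at most one from
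\[
F_n(\cC)=\sum_{x\text{ neighbour of }v}f_n(\cC_x).
\]
Here $\cC_x$ is the component of $x$ in $\cC\setminus\{v\}$, rooted at $x$. The numbers $\xi_n=\theta_n\E[f_n(\cT_n^*)]$ satisfy $\liminf_n\eps_n\xi_n>0$.

\medskip
Let $\eta_\beta$ be the Poisson process on $(0,\infty]$ for which the mean number of points in $(a,\infty]$ is $a^{-\beta}$. Point processes converge in distribution with respect to the vague topology, see \cite[Chapter 3]{Resnick}.

\begin{theorem}\label{thm:Frechet}
Assume {\rm(W)}, {\rm(A)} and $\rho_n\to0$. Then
\begin{equation}\label{eq:Frechet}
\sum_{\cC}\delta_{S_n(\cC)/(q(n)\xi_n)}\dto\eta_\beta\quad\text{as}\quad n\to\infty .
\end{equation}
\end{theorem}

The theorem applies to all vertices, with $\xi_n=\theta_n/\eps_n$, and to vertices of degree $j\geq1$, with $\xi_n=\p(D_1=j-1)\theta_n/\eps_n$. It applies to roots of terminal copies of a rooted tree $T$, with $\xi_n=\p(\cT_n^*\cong T)\theta_n/\eps_n$. For constant $\eps_n$ it also applies to vertices at distance $j\geq1$ from the heaviest vertex, with $\xi_n=\theta_n^j$. These are the four classes of \cite[Theorem 1.3]{LS}.

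More generally, every counting rule that satisfies assumption (A2) of \cite{LS} and ignores the vertex labels has the form required in (A). No counterpart of their assumption (A1) on conditional expectations has to be checked. Rules that depend on the labels are allowed in \cite{LS} but are not treated here.

The next theorem covers the rest of the subcritical phase. Let $\zeta$ be a Poisson process on $\R$ with intensity $e^{-x}dx$, independent of $\eta_\beta$, and put
\[
X_n(\cC)=\frac{\eps_n^2}{2\sigma_n^2}|\cC|-\Big(\log N_n-\frac52\log\log N_n+\log\frac{\mu}{4\sqrt\pi}\Big).
\]

\begin{theorem}\label{thm:Gumbel}
Assume {\rm(W)} and $\rho_n\to\rho\in(0,\infty]$. Then
\[
\Big(\sum_{\cC\colon M(\cC)>\rho q(n)}\delta_{\eps_n|\cC|/q(n)},\ \sum_{\cC\colon M(\cC)\leq\rho q(n)}\delta_{X_n(\cC)}\Big)\dto\big(\eta_\beta|_{(\rho,\infty]},\ \zeta\big)
\]
as point processes on $(0,\infty]$ and $(-\infty,\infty]$, respectively. For $\rho=\infty$ the first coordinate is zero and the second sum runs over all components.
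\end{theorem}

For finite $\rho$, the largest components are therefore a Poisson$(\rho^{-\beta})$ number of components around hubs. They are followed by components of size $(1+o_\p(1))b_n$ with Gumbel fluctuations. Let $Z_\beta$ have the Fr\'echet distribution $\p(Z_\beta\leq x)=\exp(-x^{-\beta})$, $x>0$.

\begin{corollary}\label{cor:max}
Assume {\rm(W)}.
\begin{enumerate}
\item If $\rho_n\to\rho\in[0,\infty)$, then $\eps_n|\cC_{\max}|/(\theta_nq(n))\dto\max(Z_\beta,\rho)$.
\item If $\rho_n\to\infty$, then $\p(X_n(\cC_{\max})\leq x)\to\exp(-e^{-x})$ for all $x\in\R$.
\item For $S_n(\cC)=|\cC|$, the convergence \eqref{eq:Frechet} holds if and only if $\rho_n\to0$.
\end{enumerate}
\end{corollary}

By \eqref{eq:rho}, for $\beta>3$ the change from Fr\'echet to Gumbel behaviour takes place when $\eps_n$ is of order $(\log n)/q(n)$. This is larger than the width $n^{-1/3}$ of the critical window by a power of $n$.

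We now compare with earlier work. At a fixed distance from criticality, Janson \cite{J08} related the largest components of power-law graphs to the largest degrees, and Turova \cite{Turova} found the logarithmic size of the largest component for light-tailed weights. For the configuration model with $2<\beta<3$ and $\eps_n$ of order a negative power of $n$, Bhamidi, Dhara, van der Hofstad and Sen \cite{BDHS} obtained the first-order sizes of the components of the hubs. Their result is the closest precursor of Theorem \ref{thm:Frechet} for vanishing $\eps_n$.

Gumbel limits below the critical window are known for the Erd\H os-R\'enyi graph \cite{B84,L90} and for configuration models with bounded degrees \cite{Riordan}. For unbounded degrees, Hatami and Molloy \cite{HM} proved an upper bound of order $\sqrt{n/\eps_n}$. Coulson and Perarnau \cite{CP} improved it to the analogue of $(1+o(1))b_n$, under a fourth moment condition and a condition corresponding to $\eps_nq(n)=o(\sigma_n^2)$. Chen \cite{Chen} recently proved a matching first-order lower bound in a preferential attachment model with light-tailed degrees. We are not aware of earlier versions of Theorem \ref{thm:TV} or Theorem \ref{thm:Gumbel}. Our proofs use that the weights are i.i.d., and they do not settle the corresponding questions for deterministic degree sequences.

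Counting tree components by their moments is the classical approach of \cite{B84,L90}. The summands of $\lambda_n(k)$ are given by the mixed Poisson case of a formula of Newman \cite{Newman}. The competition behind Theorem \ref{thm:Gumbel} is the one between a Gaussian deviation and a single big jump, which for sums of independent random variables goes back to Nagaev \cite{Nagaev}.

Finally, we consider two related models. In the Chung-Lu model and the generalised random graph, distinct vertices $x,y$ are joined independently given $\cW$, with probabilities $\min(1,p_{xy})$ and $p_{xy}/(1+p_{xy})$, respectively.

\begin{theorem}\label{thm:CL}
All results above also hold for the Chung-Lu model and the generalised random graph.
\end{theorem}

\section{Proofs}\label{sec:2}

We usually drop the index $n$. Inequalities are meant for all sufficiently large $n$. The constants $c,C>0$ do not depend on $n$ and may change from line to line. We write $\p_\cW$ and $\E_\cW$ when conditioning on the weights, $\E[X;A]$ for $\E[X\one_A]$, and \emph{whp} for ``with probability tending to one''. Further, we put
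\[
w(H)=\sum_{x\in H}W_x,\qquad w_2(H)=\sum_{x\in H}W_x^2,\qquad L_n^{(j)}=\sum_{x=1}^nW_x^j,\qquad m(h)=\E[V^2;V\leq h].
\]
Since $\E[V]=1$, we have $m(h)\geq1/2$ for large $h$.

\subsection{Proofs of Theorem \ref{thm:TV} and Corollary \ref{cor:TV}}

Let $r=\sqrt{n\eps}$ and $\alpha=g(r)/\eps$, so that $\alpha\to0$ by (S). As $g$ is positive and non-increasing, $r\to\infty$. Since $g(x)\geq c/x$ for $x\geq1$, we also get $n\eps^3\to\infty$. The definition of $g$ yields
\begin{equation}\label{eq:trunc}
n\p(W>r)\leq\alpha,\qquad n\E[W^j;W\leq r]\leq\alpha r^j\quad\text{for }j=3,4.
\end{equation}
Put $\kappa=\max(\alpha^{1/4},1/\log n)$ and $K=\kappa r/\eps$. Then
\begin{equation}\label{eq:K}
\kappa\to0,\quad\frac{\alpha}{\kappa^3}\to0,\quad\frac{\sqrt n}{\log n}\leq K=o(n^{2/3}),\quad Kr=\kappa n,\quad\eps K^2=\kappa^2n,\quad\eps K\leq\kappa\sqrt n .
\end{equation}
With $d(H)=\big|\theta w(H)-|H|\big|$ we define the weight-determined sets
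\[
\cS=\{H\colon|H|\leq K,\ w(H)\leq K\},\qquad\cR=\{H\in\cS\colon d(H)\leq n^{2/5}\}.
\]
We will use the weighted form of Cayley's formula,
\begin{equation}\label{eq:Cayley}
\sum_{T\text{ tree on }[k]}\ \prod_{\{i,j\}\in T}w_iw_j=w_1\cdots w_k\,(w_1+\dots+w_k)^{k-2}.
\end{equation}

The first lemma gives three descriptions of $\Lambda$. Write $\pi_j(s)=e^{-s}s^j/j!$, and let $V_1,V_2,\dots$ be independent copies of $V$.

\begin{lemma}\label{lem:Lambda}
For non-negative measurable functions $f$ of weighted trees and of rooted weighted trees, respectively,
\begin{align}
\int f\,d\Lambda&=\sum_{k\geq1}\frac{n^k}{k!}\sum_{T\text{ tree on }[k]}\E\Big[f(T)\,e^{-\theta w(T)}\prod_{\{i,j\}\in T}\frac{\theta W_iW_j}{n\mu}\Big],\label{eq:L1}\\
\int\sum_{x\in T}f(T,x)\,\Lambda(dT)&=n\,\E[f(\cT_n)].\label{eq:L2}
\end{align}
If $f$ depends only on the multiset of weights and $k\geq2$, then
\begin{equation}\label{eq:L3}
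\int_{\{|T|=k\}}f\,d\Lambda=\frac{n\mu\theta}{k(k-1)}\,\E\big[f(V_1,\dots,V_k)\,\pi_{k-2}(\theta(V_1+\dots+V_k))\big].
\end{equation}
\end{lemma}
\begin{proof}
Fix a plane tree whose $k$ vertices have $d_1,\dots,d_k$ children. With respect to $k$ independent copies of $W$, the event that $\cT_n$ is this tree with weights $w_1,\dots,w_k$ has density
\[
\prod_i\frac{e^{-\theta w_i}(\theta w_i)^{d_i}}{d_i!}\prod_{i\text{ not the root}}\frac{w_i}{\mu}=\frac{e^{-\theta\sum_iw_i}}{\prod_id_i!}\prod_{\text{edges }\{i,j\}}\frac{\theta w_iw_j}{\mu}.
\]
A plane tree has $(k-1)!$ labellings with root $1$, and a labelled rooted tree has $\prod_id_i!$ plane orderings. Hence
\[
\E[f(\cT_n)]=\sum_{k\geq1}\frac1{(k-1)!}\sum_{T\text{ tree on }[k]}\E\Big[f(T,1)\,e^{-\theta w(T)}\prod_{\{i,j\}\in T}\frac{\theta W_iW_j}{\mu}\Big].
\]
This gives \eqref{eq:L1} and, by symmetry in the labels, \eqref{eq:L2}. Formula \eqref{eq:L3} follows from \eqref{eq:L1} and \eqref{eq:Cayley}.
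\end{proof}

Let $Y_h$ be the number of vertices of $\cT_n^*$ that remain when all vertices of weight above $h$ are deleted together with their descendants. Then $\E[Y_h]\leq\E[|\cT_n^*|]=1/\eps$. Given that the root has weight $x\leq h$, the variable $Y_h-1$ is a sum of a Poisson$(\theta x)$ number of copies of $Y_h$. Therefore $\E[Y_h^2]\leq\E[(1+V/\eps)^2;V\leq h]+\theta\E[Y_h^2]$. Applying this recursion to finitely many generations first, we obtain for large $h$ that
\begin{equation}\label{eq:Y2}
\E[Y_h^2]\leq C\,m(h)/\eps^3 .
\end{equation}

The next two lemmas restrict the sizes and weights that have to be considered, first under $\Lambda$ and then in the graph.

\begin{lemma}\label{lem:R}
Under {\rm(S)}, $\Lambda(\cR^c)\to0$ and $\int_{\cS\setminus\cR}\exp(d(T)^2/(n\mu))\,\Lambda(dT)\to0$.
\end{lemma}
\begin{proof}
By \eqref{eq:L2} and \eqref{eq:trunc}, $\Lambda(M>r)\leq\alpha$. Conditioning on the root and using \eqref{eq:Y2} gives $\E[|\cT_n|^2;M(\cT_n)\leq r]\leq Cm(r)/\eps^3$. Thus, by \eqref{eq:trunc},
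\[
\Lambda(|T|>\theta K/2,\ M\leq r)\leq\frac{Cn\,m(r)}{K^3\eps^3}\leq\frac{C\alpha}{\kappa^3}\to0 .
\]
A tree with $|T|\leq\theta K/2$ and $d(T)\leq n^{2/5}$ lies in $\cR$. It remains to consider trees with $k\leq K$ vertices and $d=d(T)>n^{2/5}$.

The Chernoff bound $\pi_j(s)\leq\exp(-(s-j)^2/(2\max(s,j)))$ shows that the last factor in \eqref{eq:L3} is at most $\exp(-cd^2/(K+d))$. For $k=1$ the factor $e^{-\theta w}$ in \eqref{eq:L1} obeys the same bound. By \eqref{eq:K}, these trees have total measure at most $nK\exp(-cn^{2/15})$, which tends to zero. On $\cS$ we have $d\leq K=o(n)$, so the additional factor $\exp(d^2/(n\mu))$ only changes the constant $c$.
\end{proof}

For the rest of this subsection we add to each vertex $x$ an independent Poisson number of loops with parameter $p_{xx}=\theta W_x^2/(2L_n)$. Loops and double edges count as cycles. It suffices to prove Theorem \ref{thm:TV} for this multigraph, because its conclusion implies that whp the components in $\cA_n$ have no loops.

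\begin{lemma}\label{lem:apriori}
Under {\rm(S)}, whp every component $\cC$ lies in $\cS$, satisfies $w_2(\cC)\leq r^2$ and contains at most one cycle.
\end{lemma}
\begin{proof}
By \eqref{eq:trunc}, whp all weights are at most $r$, and $L_n^{(j)}=O_\p(\alpha r^j)$ for $j=3,4$. Chebyshev's inequality gives $L_n=n\mu+O_\p(\sqrt n)=n\mu+o_\p(n\eps)$. Applied to the truncated weights, it also gives $L_n^{(2)}\leq n\mu+O_\p(\sqrt\alpha\,r^2)=n\mu+o_\p(n\eps)$. So whp $L_n\geq n\mu/2$ and $\nu_n\coloneqq\theta L_n^{(2)}/L_n\leq1-\eps/2$. We work on this event.

Let $P_{xy}$ be the sum, over all paths from $x$ to $y$, of the product of the parameters $p$ along the path, with $P_{xx}=1$. For $x\neq y$,
\[
P_{xy}\leq\frac{W_xW_y}{L_n}\sum_{j\geq0}\nu_n^j\leq\frac{2W_xW_y}{\eps L_n}\leq\frac{CW_xW_y}{r^2}.
\]
Any three vertices of a component are joined to some vertex $v$ by edge-disjoint, possibly trivial, paths. As in the tree-graph inequality of \cite{AN}, a union bound gives
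\[
\E_\cW\Big[\sum_\cC(|\cC|+w(\cC))^3\Big]\leq\sum_v\Big(\sum_x(1+W_x)P_{vx}\Big)^3\leq C\sum_v\Big(1+\frac{W_v}\eps\Big)^3=O_\p\Big(\frac{\alpha r^3}{\eps^3}\Big)=o_\p(K^3).
\]
Here we used $n\leq C\alpha r^3$, which follows from \eqref{eq:trunc}. Similarly,
\[
\E_\cW\Big[\sum_\cC w_2(\cC)^2\Big]\leq L_n^{(4)}+C(L_n^{(3)})^2/r^2=o_\p(r^4).
\]

A component with more than one cycle contains a path $v_1\dots v_j$, $j\geq1$, and two further edges, one from $v_1$ to some $v_a$ and one from $v_j$ to some $v_b$ (compare \cite[Chapter 5]{JLR}). We distinguish the cases $a=b$ and $a\neq b$. The conditional expected number of such configurations is then at most
\[
\sum_{j\geq1}j\nu_n^{j-1}\frac{L_n^{(4)}}{L_n^2}+\sum_{j\geq2}j(j-1)\nu_n^{j-2}\frac{(L_n^{(3)})^2}{L_n^3}\leq C\Big(\frac{L_n^{(4)}}{r^4}+\frac{(L_n^{(3)})^2}{r^6}\Big)=o_\p(1).
\]
The three claims follow from the conditional Markov inequality and dominated convergence.
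\end{proof}

Let $A\subseteq[n]$ have weight $w=w(A)$. The parameters of all possible edges and loops meeting $A$ add up to $\theta w-\theta w^2/(2L_n)$. So if $H$ is a multigraph on $A$ with edge multiplicities $H_e$, then
\begin{equation}\label{eq:exact}
\p_\cW(\text{the edges meeting $A$ are exactly those of $H$})=\exp\Big(-\theta w+\frac{\theta w^2}{2L_n}\Big)\prod_e\frac{p_e^{H_e}}{H_e!}.
\end{equation}
This lets us compare components with one cycle to trees.

\begin{lemma}\label{lem:uni}
For every non-empty $A\subseteq[n]$,
\[
\p_\cW(A\text{ is a component with exactly one cycle})\leq\frac{w(A)\sqrt{w_2(A)}}{L_n}\,\p_\cW(A\text{ is a tree component}).
\]
\end{lemma}
\begin{proof}
Write $k=|A|$ and $w=w(A)$. We sum the product in \eqref{eq:exact} over the two classes of graphs. By \eqref{eq:Cayley}, the trees give $(\theta/L_n)^{k-1}w^{k-2}\prod_{x\in A}W_x$.

For the other class, list the cycle as a tuple $B=(x_1,\dots,x_j)$ of distinct vertices. Each tuple contributes $(2j)^{-1}\prod_{x\in B}(\theta W_x^2/L_n)$, also for $j=1,2$. We contract $B$ to one vertex of weight $w(B)$ and apply \eqref{eq:Cayley}. The remaining edges then contribute $(\theta/L_n)^{k-j}w(B)\,w^{k-j-1}\prod_{x\in A\setminus B}W_x$. The ratio of the two probabilities is therefore
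\[
\frac{\theta w^2}{2L_n}\sum_{j\geq1}\frac1j\sum_{B=(x_1,\dots,x_j)}\frac{w(B)}{w}\prod_{i=1}^j\frac{W_{x_i}}{w}=\frac{\theta w^2}{2L_n}\,\E_\cW[1/J].
\]
Here $J+1$ is the time of the first repetition in independent sampling from $A$ with probabilities $W_x/w$. With $s=\sqrt{w_2(A)}/w\leq1$ we have $\p_\cW(J\leq j)\leq\binom{j+1}2s^2$. Hence
\[
\E_\cW[1/J]=\sum_{j\geq1}\frac{\p_\cW(J\leq j)}{j(j+1)}\leq\sum_{j\leq1/s}\frac{s^2}2+\sum_{j>1/s}\frac1{j(j+1)}\leq2s.\qedhere
\]
\end{proof}

We come to the main computation. Let $\cG=\{|L_n-n\mu|\leq\sqrt n\log n\}$, so that $\p(\cG)\to1$.

\begin{lemma}\label{lem:moments}
Assume {\rm(S)} and fix $j\in\N$. There is a function $R_j$ such that, for all measurable $f\geq0$,
\[
\E\Big[\one_\cG\sum_{T_1,\dots,T_j\text{ distinct tree components}}f(T_1,\dots,T_j)\Big]=\int fR_j\,d\Lambda^j .
\]
It satisfies $R_j\to1$ uniformly on $\cR^j$, and $R_1(T)\leq C\exp(d(T)^2/(n\mu))$ on $\cS$.
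\end{lemma}
\begin{proof}
Let $k$ and $w$ be the total size and the total weight of $T_1,\dots,T_j$. Disjoint vertex sets of the sizes $|T_i|$ can be chosen in $(n)_k/\prod_i|T_i|!$ ways, where $(n)_k=n(n-1)\cdots(n-k+1)$. Comparing \eqref{eq:exact} with \eqref{eq:L1} proves the identity with
\[
R_j=\frac{(n)_k}{n^k}\,\E\Big[\one\{|L-n\mu|\leq\sqrt n\log n\}\Big(\frac{n\mu}{L}\Big)^{k-j}e^{\theta w^2/(2L)}\Big],\qquad L=w+W_1+\dots+W_{n-k}.
\]
From now on let $k,w\leq jK$. All error terms are uniform in this range. Since $k^3/n^2\to0$, we have $(n)_k/n^k=\exp(-k^2/(2n)+o(1))$. Put $t=k/(n\mu)$, so that $t\leq1/r$ by \eqref{eq:K}. Both $K(\log n)^2/n$ and $K^2n^{-3/2}\log n$ tend to zero. Hence, on the event in the indicator,
\[
\Big(\frac{n\mu}{L}\Big)^{k-j}e^{\theta w^2/(2L)}=\exp\Big(-t(L-n\mu)+\frac{\theta w^2}{2n\mu}+o(1)\Big).
\]
Let $v=\mu-\mu^2$ be the variance of $W$. We use $|e^{-x}-1+x|\leq x\min(1,x)$ and $|e^{-x}-1+x-x^2/2|\leq x^2\min(1,x)$ for $x\geq0$, together with $g(1/t)\leq g(r)$ and $t\leq Cg(r)$. This yields
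\[
\log\E[e^{-t(W-\mu)}]=\frac{vt^2}2+O(t^2g(r)),\qquad\frac{\E[We^{-tW}]}{\E[e^{-tW}]}=\mu-vt+O(tg(r)).
\]
Note that $nt^2g(r)\leq\alpha$ and $kt^2\to0$. Let $\widetilde\p$ be the measure under which $W_1,\dots,W_{n-k}$ are independent and have density $e^{-tx}/\E[e^{-tW}]$ with respect to the law of $W$. Then
\[
R_j=e^{Q+o(1)}\,\widetilde\p(|L-n\mu|\leq\sqrt n\log n),
\]
where
\[
Q=-\frac{k^2}{2n}-t(w-k\mu)+\frac{nvt^2}2+\frac{\theta w^2}{2n\mu}=\frac{(w-k)^2-\eps w^2}{2n\mu}.
\]
By \eqref{eq:K}, $\eps w^2=o(n)$ and $|w-k|\leq\sum_id(T_i)+\eps w=\sum_id(T_i)+o(\sqrt n)$. This proves the bound on $R_1$ and shows that $Q\to0$ on $\cR^j$.

Under $\widetilde\p$, the variable $L-n\mu$ has variance $O(n)$ and mean
\[
w-k\mu-(n-k)vt+O(kg(r))=w-k+O(K^2/n+\eps K).
\]
On $\cR^j$ this mean is $o(\sqrt n)$, so the $\widetilde\p$-probability above tends to one by Chebyshev's inequality.
\end{proof}

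\begin{proof}[Proof of Theorem \ref{thm:TV}]
By Lemmas \ref{lem:R} and \ref{lem:moments}, whp no tree component lies in $\cS\setminus\cR$. The same lemmas show that the expectation of $\one_\cG$ times the number of tree components in $\cA_n\cap\cS$ is bounded.

The set $\cA_n\cap\cS$ is weight-determined, so we may sum the inequality of Lemma \ref{lem:uni} over all $A\subseteq[n]$ whose weights belong to it and satisfy $w_2(A)\leq r^2$. On $\cG$, the factor in that lemma is at most $CKr/n=C\kappa\to0$. Together with Lemma \ref{lem:apriori}, this shows that whp all components in $\cA_n$ are trees in $\cB=\cA_n\cap\cR$. By Lemma \ref{lem:R}, whp all points of $\Pi_n$ lie in $\cB$ too.

It remains to compare the point process $\Psi$ of tree components in $\cB$ with $\Pi'=\Pi_n|_\cB$. Let $F$ be a measurable function from finite point measures to $[0,1]$, and let $I$ be odd. For integers $z\geq0$ we have $\one\{z=0\}\geq\sum_{j=0}^I(-1)^j\binom zj$. Therefore
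\[
F(\Psi)\geq\sum_{i,j=0}^I\frac{(-1)^j}{i!\,j!}\sum_{T_1,\dots,T_{i+j}}F(\delta_{T_1}+\dots+\delta_{T_i}),
\]
where the inner sum runs over tuples of distinct tree components in $\cB$. We multiply by $\one_\cG$ and apply Lemma \ref{lem:moments}. Uniformly in $F$, this gives
\[
\E[F(\Psi)]\geq\sum_{j=0}^I\frac{(-\Lambda(\cB))^j}{j!}\sum_{i=0}^I\frac1{i!}\int_{\cB^i}F(\delta_{T_1}+\dots+\delta_{T_i})\,d\Lambda^i-o(1).
\]
Since $\Lambda(\cB)$ is bounded, the double sum converges to $\E[F(\Pi')]$ as $I\to\infty$, uniformly in $F$ and $n$. Thus $\sup_F(\E[F(\Pi')]-\E[F(\Psi)])\to0$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:TV}]
By \eqref{eq:L3}, $\lambda_n(k)=\Lambda_n(|T|\geq k)$. It suffices to treat sequences $k_n$ for which $\lambda=\lambda_n(k_n)$ is bounded or tends to infinity. The first case follows from Theorem \ref{thm:TV}. In the second case, let $Z$ be $\one_\cG$ times the number of tree components in $\cR$ with at least $k_n$ vertices. Lemmas \ref{lem:R} and \ref{lem:moments} give $\E[Z]\sim\lambda$ and $\E[Z^2]\sim\lambda^2$, so $\p(Z>0)\to1$.
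\end{proof}

\subsection{Proof of Theorem \ref{thm:Frechet}}

From now on we assume (W) and write $q=q(n)$ and $\overline F(x)=\p(W>x)$. We use the following standard facts on regular variation, see \cite[Sections 1.5, 1.6 and 8.1]{BGT} and \cite[Chapters 2 and 3]{Resnick}. We have $q=n^{1/\beta+o(1)}$ and $n\overline F(aq)\to a^{-\beta}$ for all $a>0$. By Karamata's theorem, as $x\to\infty$,
\begin{equation}\label{eq:Karamata}
\p(V>x)\asymp x\overline F(x),\qquad\E[V;V>x]\asymp x^2\overline F(x).
\end{equation}
If $\beta<3$, then $m(x)\asymp x^3\overline F(x)$. If $\beta\geq3$, then $m$ is slowly varying and $m(x)/(x^3\overline F(x))\to\infty$. By Potter's bounds, $\overline F(x)\leq2(y/x)^{\beta+1}\overline F(y)$ for $y\geq x\geq x_0$. If $\beta\geq3$, also $m(y)\leq2(y/x)m(x)$ in this range.

We introduce
\[
\ell=\log N,\qquad u=\eps/\sigma^2,\qquad\chi=n\eps/q^2 .
\]
Then $\ell\leq\log(4n)$, and
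\begin{equation}\label{eq:rel}
N=nu^3\sigma^2=(uq)^3\,\frac{n\sigma^2}{q^3},\qquad b_n=\frac{2\ell}{u^2\sigma^2},\qquad\rho_n=\frac{2\ell}{uq},\qquad\chi=\frac N{(uq)^2}\geq cN^{1/3}.
\end{equation}
The last inequality holds because $\chi^3=N(n\sigma^2/q^3)^2$ and $n\sigma^2/q^3\geq c$.

For $\beta<3$ we have $N\asymp(uq)^3$, and hence $\rho_n\to0$. For $\beta\geq3$ we have $n\sigma^2/q^3\to\infty$, and the choice $uq=\gamma\log(n\sigma^2/q^3)$ gives $\rho_n\to2/\gamma$. The other statements about $\rho_n$ in the introduction follow from \eqref{eq:rel} in the same way. Moreover,
\[
g(\sqrt{n\eps})\leq\frac{\mu\sigma^2}{\sqrt{n\eps}}+\E[W^2;W>q]\leq C\eps\,(N^{-1/2}+\chi^{-1}).
\]
So (S) holds and Theorem \ref{thm:TV} is available.

The first lemma describes trees that contain a hub.

\begin{lemma}\label{lem:hub}
Assume {\rm(W)}, {\rm(A)} and $\sup_n\rho_n<\infty$. Then $\Lambda(M>aq)\to a^{-\beta}$ for all $a>0$. Moreover, fix $\tau\in(0,1]$ and $\gamma>0$. Outside a set of $\Lambda$-measure $o(1)$, every tree $T$ with $M(T)>\tau q$ has exactly one vertex of weight above $\tau q$ and satisfies
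\[
|F_n(T)-\xi_nM(T)|\leq\gamma q/\eps .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:rel}, $uq\to\infty$ and $\chi\to\infty$. Put $h=\tau q$. Call a rooted tree with root weight $x$ \emph{bad} if another vertex has weight above $h$, or if the sum of $f_n$ over the branches at the root differs from $\xi_nx$ by more than $\gamma q/\eps$.

By \eqref{eq:L2}, the second claim follows if $n\,\p(\cT_n\text{ is bad and has root weight above }h)\to0$. Now $n\overline F(h)$ is bounded, and $n\overline F(Aq)\to A^{-\beta}$ is small for large $A$. So it suffices to show, for fixed $A$, that the probability of being bad given the root weight $x$ tends to zero uniformly in $x\leq Aq$.

The branches at the root are a Poisson$(\theta x)$ number of copies of $\cT_n^*$. By \eqref{eq:Karamata},
\[
\p(M(\cT_n^*)>h)\leq\p(V>h)/\eps\leq C/(q\chi).
\]
Thus the probability that some branch contains a weight above $h$ is $O(1/\chi)$. Let $Z$ be the sum of $f_n$ over the branches without such a weight. By \eqref{eq:Y2}, its variance is at most
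\[
x\,\E[Y_h^2]\leq Cq\sigma^2/\eps^3=C(q/\eps)^2/(uq)=o((q/\eps)^2).
\]
Its mean differs from $\xi_nx$ by at most $x\,\E[|\cT_n^*|;M(\cT_n^*)>h]$. The last expectation is bounded by
\begin{align*}
\E[|\cT_n^*|-Y_h]+\E[Y_h;M(\cT_n^*)>h]&\leq\frac1\eps\E\Big[1+\frac V\eps;V>h\Big]+\Big(\frac{C\sigma^2}{\eps^3q\chi}\Big)^{1/2}\\
&\leq\frac C\eps\Big(\frac1\chi+\frac1{\sqrt{uq\chi}}\Big)=o(1/\eps).
\end{align*}
Here we summed over the subtrees of the vertices heavier than $h$ for the first term, and used the Cauchy-Schwarz inequality for the second. Chebyshev's inequality completes the proof of the second claim.

For the first claim take $\tau\leq a$. By \eqref{eq:L2}, $\Lambda(M>aq)$ is at most $n\overline F(aq)$. It is at least $n$ times the probability that the root of $\cT_n$ is its only vertex of weight above $aq$. By what we have just shown, the two bounds differ by $o(1)$.
\end{proof}

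If $\rho_n\to0$, trees without a hub are too small to be seen.

\begin{lemma}\label{lem:light}
Assume {\rm(W)} and $\rho_n\to0$, and let $a>0$. Then $\Lambda(|T|>aq/\eps,\ M\leq\tau q)\to0$ for every $0<\tau\leq a/32$.
\end{lemma}
\begin{proof}
Put $h=\tau q$, $z=8\ell/(aq)$ and $s=\eps z/4$. Then $z\to0$, $1/z\leq q$ and $e^{zh}\leq N^{1/4}$. We split the following expectation at $V=1/z$ and use \eqref{eq:Karamata}, Potter's bound and \eqref{eq:rel}:
\[
\E[e^{\theta zV}-1-\theta zV;V\leq h]\leq z^2\sigma^2+N^{1/4}\,\p(V>1/z)\leq C\eps z\Big(\rho_n+\frac{N^{1/4}\ell^{\beta-1}}{\chi}\Big)=o(\eps z).
\]
Consequently,
\begin{equation}\label{eq:fix}
\p(V>h)+e^s\,\E[e^{\theta zV};V\leq h]\leq e^s(1+\theta z+\eps z/4)\leq1+z .
\end{equation}
By induction over the generations, \eqref{eq:fix} implies $\E[e^{sY_h}]\leq1+z$. Conditioning on the root of $\cT_n$ and using \eqref{eq:fix} once more, we get
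\[
\E[e^{s|\cT_n|}-1;M(\cT_n)\leq h]\leq\E[e^{s+\theta zW}-1;W\leq h]\leq e^s-1+z\mu\,e^s\,\E[e^{\theta zV};V\leq h]\leq Cz .
\]
For $k=aq/\eps$ we have $sk=2\ell$. Hence
\[
\Lambda(|T|>k,\ M\leq h)\leq\frac nk\,\frac{Cz}{e^{sk}-1}\leq\frac{C\ell\chi}{N^2}.
\]
This tends to zero, since $uq\to\infty$ and so $\chi\leq N$ by \eqref{eq:rel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Frechet}]
It suffices to prove convergence on $(a,\infty]$ for each $a\in(0,1)$. Choose $c_0\in(0,1)$ with $\xi_n\geq c_0/\eps$, and put $\tau=ac_0/32$. By (A), every component with $S_n(\cC)>aq\xi_n$ belongs to
\[
\cA_n=\{M>\tau q\}\cup\{|H|>ac_0q/\eps\}.
\]
Lemmas \ref{lem:hub} and \ref{lem:light} show that $\Lambda(\cA_n)$ is bounded. By Theorem \ref{thm:TV}, the components in $\cA_n$ can be coupled with the points of $\Pi_n$ so that they agree whp.

By the same two lemmas, whp each of these points has exactly one vertex of weight above $\tau q$, and
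\[
\frac{S_n(\cC)}{q\xi_n}=\frac{M(\cC)}q+o_\p(1)
\]
holds uniformly over them. The values $M(T)/q$ of the points of $\Pi_n$ form a Poisson process. Its intensity on $(\tau,\infty]$ converges weakly to that of $\eta_\beta$ by Lemma \ref{lem:hub}. As $\tau<a$, the claim follows.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:Gumbel} and Corollary \ref{cor:max}}

Now let $\rho_n\to\rho\in(0,\infty]$. This forces $\beta\geq3$, and $uq\leq C\ell$ by \eqref{eq:rel}. In particular $\sigma^2=n^{o(1)}$ and
\begin{equation}\label{eq:small}
u\leq2\eps\leq n^{-1/\beta+o(1)}.
\end{equation}
We truncate the weights at $h=\ell/(4u)=\rho_nq/8$. The next lemma is a local limit theorem for the trees below this level.

\begin{lemma}\label{lem:bulk}
Let
\[
\Gamma_k=\frac{n\mu}{\sqrt{2\pi\sigma^2}\,k^{5/2}}\exp\Big(-\frac{k\eps^2}{2\sigma^2}\Big).
\]
Then $\Lambda(|T|=k,M\leq h)\sim\Gamma_k$ uniformly for $b_n/2\leq k\leq2b_n$, and $\Lambda(|T|=k,M\leq h)\leq C\Gamma_ke^{k/b_n}$ for all $k\geq b_n/2$.
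\end{lemma}
\begin{proof}
Let $\varphi(z)=\E[e^{zV};V\leq h]$ for complex $z$. For real $t$ put $\omega=u+it$ and
\[
\psi(t)=e^{-\omega}\varphi(\theta(e^\omega-1))=\E[e^{\omega(D-1)};V\leq h],
\]
where $D$ is Poisson$(\theta V)$ distributed given $V$. By \eqref{eq:L3} and Fourier inversion,
\begin{equation}\label{eq:Fourier}
\Lambda(|T|=k,M\leq h)=\frac{n\mu\theta}{k(k-1)}\cdot\frac1{2\pi}\int_{-\pi}^\pi\psi(t)^ke^{2\omega}\,dt .
\end{equation}

\emph{Step 1: truncated moments.} Put $\Delta=\ell^{\beta+5}/(Nb_n)$. Since $uq\leq C\ell$, Potter's bound gives $n\overline F(\min(q,1/u))\leq C\ell^{\beta+1}$. By \eqref{eq:rel}, $1/(un)=2\ell/(Nb_n)$. Together with \eqref{eq:Karamata} this yields
\begin{align*}
\p(V>1/u)+u\,\E[V;V>1/u]&\leq C\,\overline F(1/u)/u\leq C\Delta,\\
u^2\,|m(1/u)-\sigma^2|&\leq Cu^2\max(q,1/u)^3\,\overline F(\min(q,1/u))\leq C\Delta .
\end{align*}
In particular, $m(1/u)\sim\sigma^2$. We also have $u^3\E[V^3;V\leq1/u]=o(1/b_n)$. Indeed, for $\beta<4$ the left-hand side is at most $C\overline F(1/u)/u\leq C\Delta$ by Karamata's theorem. For $\beta\geq4$ it is at most $Cu^{5/2}\leq Cu^{1/2}\ell/b_n$, and \eqref{eq:small} applies.

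\emph{Step 2: the range $|t|\leq u$.} Here $z=\theta(e^\omega-1)$ satisfies $|z|\leq2u$, so $|e^{zV}|\leq N^{1/2}$ on $\{V\leq h\}$. The event $\{1/u<V\leq h\}$ therefore contributes $O(N^{1/2}\Delta)=o(1/b_n)$ to $\varphi(z)$. A Taylor expansion on $\{V\leq1/u\}$ and Step 1 give
\[
\varphi(z)=1+z+\sigma^2z^2/2+o(1/b_n).
\]
By \eqref{eq:rel} and \eqref{eq:small}, $\eps u^2\sigma^2=2\eps\ell/b_n=o(1/b_n)$. Hence $\log\varphi(z)=z+(\sigma^2-1)z^2/2+o(1/b_n)$. We insert $z=\omega-\eps\omega+\omega^2/2+O(\eps u^2)$ and use $\eps=u\sigma^2$. Uniformly for $|t|\leq u$, we obtain
\begin{equation}\label{eq:central}
\log\psi(t)=-\eps\omega+\frac{\sigma^2\omega^2}2+o(1/b_n)=-\frac{\eps^2}{2\sigma^2}-\frac{\sigma^2t^2}2+o(1/b_n).
\end{equation}

\emph{Step 3: the range $u\leq|t|\leq\pi$.} The function $\psi(t)/\psi(0)$ is the characteristic function of the distribution giving mass $\tilde p_j=e^{u(j-1)}\p(D=j,V\leq h)/\psi(0)$ to $j-1$. As $\psi(0)\to1$, we have $\tilde p_j\geq\p(D=j,V\leq h)/2$ and $\tilde p_0\geq c$. Thus
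\[
1-\Big|\frac{\psi(t)}{\psi(0)}\Big|^2\geq\tilde p_0\sum_j\tilde p_j(1-\cos(jt))\geq c\,\E\big[1-e^{-\theta V(1-\cos t)}\cos(\theta V\sin t);V\leq h\big].
\]
Let $t_0=\min(1,1/x_0)$. For $t_0\leq|t|\leq\pi$ the right-hand side is bounded away from zero. For $u\leq|t|\leq t_0$ we restrict the expectation to $V\leq1/|t|$, where the integrand is at least $cV^2t^2$. By Potter's bound, the right-hand side is then at least
\[
ct^2m(1/|t|)\geq c|t|\,u\,m(1/u)\geq c\eps|t|.
\]
So $|\psi(t)|\leq\psi(0)e^{-c\eps|t|}$ for $u\leq|t|\leq\pi$. For $k\geq b_n/2$ we have $ku^2\sigma^2\geq\ell\to\infty$, and therefore
\[
\int_{u\leq|t|\leq\pi}|\psi(t)|^k\,dt\leq\frac{C\psi(0)^k}{k\eps}=\frac{C\psi(0)^k}{\sqrt{k\sigma^2}\sqrt{ku^2\sigma^2}}=o\Big(\frac{\psi(0)^k}{\sqrt{k\sigma^2}}\Big).
\]
For the same reason, $\frac1{2\pi}\int_{-u}^ue^{-k\sigma^2t^2/2}\,dt\sim(2\pi k\sigma^2)^{-1/2}$. Both claims now follow from \eqref{eq:Fourier} and \eqref{eq:central}, since $\theta\to1$ and $e^{2\omega}\to1$ uniformly for $|t|\leq u$.
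\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gumbel}]
In terms of $y=k\eps^2/(2\sigma^2)=k\ell/b_n$ we have
\[
\Gamma_k=\frac{\eps^2}{2\sigma^2}\cdot\frac{\mu N}{4\sqrt\pi}\,y^{-5/2}e^{-y},
\]
and the spacing $\eps^2/(2\sigma^2)$ of the values $y$ tends to zero. By Lemma \ref{lem:bulk}, the sizes $k>2b_n$ contribute $O(1/N)$ in total. The remaining sizes give a Riemann sum, and for each $x\in\R$ we obtain
\begin{equation}\label{eq:expint}
\Lambda(X_n>x,\ M\leq h)\longrightarrow e^{-x}.
\end{equation}
By \eqref{eq:L2}, $\Lambda(M>h)\leq n\overline F(\rho_nq/8)$ is bounded. So Theorem \ref{thm:TV} applies to $\cA_n=\{M>h\}\cup\{X_n>x\}$, and we may replace the components in $\cA_n$ by the points of $\Pi_n$. If $\rho=\infty$, then $\Lambda(M>h)\to0$ and \eqref{eq:expint} proves the theorem.

Let $\rho<\infty$. We apply Lemma \ref{lem:hub} with $f_n(T)=|T|$, $\xi_n=\theta/\eps$ and $\tau=\min(1,\rho/10)$. It shows that $\eps|T|/q=M(T)/q+o_\p(1)$ uniformly over the points of $\Pi_n$ with $M(T)>h$. Thus the first coordinate converges to $\eta_\beta|_{(\rho,\infty]}$.

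Next, $X_n(T)>x$ implies $\eps|T|/q\geq\rho-o(1)$. Hence, for every $\gamma\in(0,\rho)$,
\[
\limsup_{n\to\infty}\Lambda(X_n>x,\ h<M\leq\rho q)\leq\lim_{n\to\infty}\Lambda((\rho-\gamma)q<M\leq\rho q)=(\rho-\gamma)^{-\beta}-\rho^{-\beta}.
\]
Letting $\gamma\to0$, we see that \eqref{eq:expint} remains true with $\rho q$ in place of $h$. So the second coordinate converges to $\zeta$ on $(x,\infty]$. The restrictions of $\Pi_n$ to $\{M>\rho q\}$ and $\{M\leq\rho q\}$ are independent, which gives the joint convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Part 1 for $\rho=0$ and part 2 follow from Theorems \ref{thm:Frechet} and \ref{thm:Gumbel} by taking void probabilities.

Let $0<\rho<\infty$. Then $\theta\to1$. By Theorem \ref{thm:Gumbel}, the largest component with $M(\cC)\leq\rho q$ has size $(1+o_\p(1))b_n=(\rho+o_\p(1))q/\eps$. The rescaled sizes of the components with $M(\cC)>\rho q$ converge to the points of $\eta_\beta$ above $\rho$. This proves part 1.

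If $\rho_n\not\to0$, then $\rho_n\to\rho\in(0,\infty]$ along a subsequence. Along it, $\p(\eps|\cC_{\max}|/(\theta q)\leq a)\to0$ for $0<a<\rho$, which contradicts \eqref{eq:Frechet}. Together with Theorem \ref{thm:Frechet}, this proves part 3.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CL}}

We use the asymptotic equivalence argument of Janson \cite{J10}. Under (S), the bounds in the proof of Lemma \ref{lem:apriori} give
\[
\sum_{x<y}p_{xy}^3\leq\frac{(L_n^{(3)})^2}{L_n^3}=O_\p(\alpha^2\eps^3)=o_\p(1).
\]
In particular, whp all $p_{xy}$ are at most $1/2$. For $p\leq1/2$, the numbers $1-e^{-p}$, $\min(1,p)$ and $p/(1+p)$ lie in $[p/2,p]$ and equal $p+O(p^2)$. The squared Hellinger distance between any two of the corresponding Bernoulli distributions is therefore $O(p^3)$.

The squared Hellinger distance is subadditive for product measures. So, given $\cW$, either model can be coupled with the simple graph underlying $G_n$ in such a way that the two graphs coincide whp. By Theorem \ref{thm:TV}, whp the components of $G_n$ in $\cA_n$ have no multiple edges. Hence Theorem \ref{thm:TV} and Corollary \ref{cor:TV} hold for both models. The remaining results were derived from Theorem \ref{thm:TV} and properties of $\Lambda_n$ alone, so they hold as well.\qed

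\end{document}
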